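# Convergence of the Wasserstein scheme for the Muskat problem with surface tension, without the energy convergence assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs, Kim and Mészáros proved that a subsequence of their heat-content scheme converges to a weak solution of the Muskat problem with surface tension, assuming that the energies converge. We prove this assumption for as long as a classical solution with interior interface exists. The whole family then converges to that solution, with explicit rates for the phases, energies and velocities. In the plane, no relation between the time step $\tau$ and the heat-content parameter $\varepsilon$ is needed. In higher dimensions we need $\varepsilon=O(\tau)$. We also treat the scheme with the exact perimeter and the linearized planar scheme used in computations.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded, smooth and convex. Let $b_1,b_2,\sigma>0$, and let $\Phi=\Phi_1-\Phi_2\in C^\infty(\overline\Omega)$ be the difference of the two potentials. For $\varepsilon=\ell^2>0$, let $G_\ell$ be the centered Gaussian with covariance $\ell^2\,\mathrm{Id}$, and put
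$$K_\ell=\frac{\sqrt{2\pi}}{\ell}G_\ell,\qquad P_\ell(\rho)=\iint_{\Omega\times\Omega}K_\ell(x-y)\rho(x)(1-\rho(y))\,dx\,dy .$$
Then $\sigma P_\ell$ is the heat content of [1]. Other normalizations of the Gaussian only rescale $\sigma$ and $\varepsilon$.

Let $P_0(\rho)$ be the perimeter in $\Omega$ if $\rho$ is an indicator function, and $+\infty$ otherwise. For indicators of sets of finite perimeter, $P_\ell\to P_0$ as $\ell\to0$ [14].

A *density* is a function $\rho:\Omega\to[0,1]$ with a fixed prescribed integral. Write $\rho_1=\rho$, $\rho_2=1-\rho$, $F(\rho)=\sigma P_\ell(\rho)+\int\Phi\rho$, and let $W$ be the quadratic Wasserstein distance. The scheme of [1] is
$$\rho^{n+1}\in\operatorname*{argmin}_\rho\Big\{F(\rho)+\sum_{i=1}^2\frac{b_i}{2\tau}W^2(\rho_i,\rho_i^n)\Big\}.\tag{1}$$
For $\varepsilon>0$ we never use that minimizers are indicator functions.

A *classical solution* on $[0,T]$ is a smooth family of smooth open sets $A_t\Subset\Omega$, not necessarily connected, together with functions $q_1,q_2$. These are smooth in $(t,x)$ up to the boundary of $A_t$ and of $\Omega\setminus \overline{A_t}$ respectively. With $v_i=-\nabla q_i/b_i$, we require
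$$\begin{gathered}\operatorname{div}v_i=0\ \text{ in phase } i,\qquad v_2\cdot n=0\ \text{ on }\partial\Omega,\\ v_1\cdot n=v_2\cdot n=\text{normal velocity},\qquad q_1-q_2=\sigma\kappa+\Phi\quad\text{on }\partial A_t .\end{gathered}\tag{2}$$
Here $q_i=p_i+\Phi_i$, where $p_i$ is the pressure, and $\kappa$ is the sum of the principal curvatures, positive for balls. We write $\chi_t=1_{A_t}$. See [7] for the classical existence theory.

### 1.2 Previous results

The main theorem of Jacobs, Kim and Mészáros [1] states that the interpolations $\rho^{\varepsilon,\tau}$ converge along a subsequence as $\varepsilon,\tau\to0$. The limit $\rho$ is a weak solution *provided that*
$$\int_0^TP_\ell(\rho^{\varepsilon,\tau})\,dt\to\int_0^TP_0(\rho)\,dt.\tag{EC}$$
Kim, Mellet and Wu [4] make the same kind of assumption for a related one-phase scheme.

For Otto's one-phase perimeter scheme [2], Chambolle and Laux [3] obtain subsequential varifold limits without (EC). These limits may contain hidden boundaries, and weak–strong uniqueness is left open there. Wallace [5] studies the discrete Muskat scheme in a square under a restriction on the initial energy.

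For a different equation, the two-phase Mullins–Sekerka flow, Fischer, Hensel, Laux and Simon [6] prove weak–strong uniqueness when $d=2,3$.

I know of no result for (1) with general smooth data that verifies (EC), identifies the limit with the classical solution, or gives a rate, even for short times.

### 1.3 New results

Fix a classical solution on $[0,T]$. Extend $q_i$, and hence $v_i$, smoothly and with compact support to $[0,T]\times\mathbb R^d$. Densities have integral $|A_0|$. Put $t_n=n\tau$, and let $\pi_i^n$ be the optimal plan from $\rho_i^n$ to $\rho_i^{n+1}$. The initial error
$$\beta_0=\|\rho^0-\chi_0\|_1+\big(P_\ell(\rho^0)-P_\ell(\chi_0)\big)_+$$
vanishes for the usual choice $\rho^0=\chi_0$.

**Theorem 1.** *Let $\Lambda\ge1$, $\tau>0$ and $0\le\varepsilon\le\frac12$. Assume one of the following:*

* *(a) $d\ge2$ and $\varepsilon\le\Lambda\tau$. Set $\beta=\beta_0+\tau^2+\sqrt\varepsilon$.*
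* *(b) $d=2$ and $\varepsilon>0$, with no relation to $\tau$. Set $\beta=\beta_0+\tau^2+\sqrt\varepsilon\,|\log\varepsilon|$.*

*There are $c,C>0$, depending only on $\Lambda$, the parameters of the problem and the classical solution, such that if $\beta\le c$, every sequence of minimizers in (1) satisfies*
$$\begin{aligned}&\max_{t_n\le T}\Big(\|\rho^n-\chi_{t_n}\|_1^2+W^2(\rho^n,\chi_{t_n})+|P_\ell(\rho^n)-P_0(\chi_{t_n})|^2\Big)\\&\qquad+\tau\sum_{t_{n+1}\le T}\sum_{i=1}^2\int\Big|\frac{y-x}\tau-v_i(t_n,x)\Big|^2d\pi_i^n(x,y)\le C\beta .\end{aligned}\tag{3}$$

Thus (EC) becomes a conclusion, and the energies even converge uniformly in time. No subsequence is needed. For $\varepsilon=0$ and $\rho^0=\chi_0$, the error is $O(\tau)$ in every dimension.

The planar computations in [1] replace $P_\ell$ in (1) by its linearization at $\rho^n$.

**Theorem 2.** *For this linearized scheme, with $d=2$ and $0<\varepsilon\le\frac12$, the same conclusion holds with $\beta=\beta_0+\sqrt\varepsilon\,|\log\varepsilon|+\tau/\varepsilon$.*

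These theorems do not address times after a singularity, interfaces meeting $\partial\Omega$, or the regime $\tau\ll\varepsilon$ when $d\ge3$.

### 1.4 Method

We estimate a relative energy, in the spirit of Fischer and Hensel [8], directly on the scheme. It is built from the nonlocal calibrations of Cabré [9] and Pagliari [10].

The main obstacle is the jump of the tangential velocity across the interface. A competitor transported by one smooth field misses this shear and leaves an error of order one. Proposition 5 shows that the shear can be realized inside an arbitrary rough density, at a cost linear in the relative energy.

We also borrow the subadditivity argument of Esedoḡlu and Otto [11], the level-set method of Maz'ya and Talenti [12], and a way of choosing good vertices from Conti, Focardi and Iurlano [13]. Standard facts on optimal transport and sets of finite perimeter are in [15, 16].

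**Conventions.** Dividing by $\sigma$, we assume $\sigma=1$. Constants in $\lesssim$ and $\asymp$ are independent of $\ell$, $\tau$, $t$ and the density. We take $\tau$ and $\ell>0$ small. The case $\ell=0$ is treated in Section 3. Fix a smooth radial probability density $\varphi$ that is positive exactly on the open unit ball, and set $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$.

## 2. The relative energy

### 2.1 Coordinates

There is a smooth divergence-free field $B$ on $[0,T]\times\overline\Omega$ with $B=v_2$ outside $A_t$.

To construct it, reduce to a fixed domain by a smooth family of diffeomorphisms and the Piola transform. Extend the tangential components of $v_2$ into a collar of the interface, and solve $\operatorname{div}B=0$ as a linear ODE for the normal component. Then cut off inside $A_t$. The resulting divergence is compactly supported in $A_t$. It has zero mean on each component, because $v_2\cdot n=v_1\cdot n$ and $\operatorname{div}v_1=0$. Bogovskii's operator removes it.

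The flow $X_t$ of $B$ consists of volume-preserving diffeomorphisms of $\overline\Omega$, and $X_t(A_0)=A_t$. We represent a density $\rho$ at time $t$ by $u=\rho\circ X_t$. Write $A=A_0$, $\Gamma=\partial A$, $\chi=\chi_0$, and define
$$\mathcal R_t(u)=F(\rho)-F(\chi_t)-\int(q_1-q_2)(t)\,(\rho-\chi_t).$$

Let $s$ be the signed distance to $\Gamma$, negative in $A$. Fix $\delta>0$ such that $\{|s|<10\delta\}\Subset\Omega$ is a smooth tubular neighborhood. Fix a smooth field $\xi$ supported in $\{|s|<8\delta\}$, with $|\xi|\le1$ and $\xi=\nabla s$ on $\{|s|\le6\delta\}$.

### 2.2 Wrongly ordered pairs

Let $a$ be a random variable with a smooth density supported in $(2\delta,3\delta)$. Put $S_a=\max(-a,\min(s,a))$, $\eta(r)=\mathbb P[a>r]$, and
$$\iota(x,y)=\mathbb P[S_a(x)\ge S_a(y)],\qquad\zeta(x,y)=\mathbb E\operatorname{sgn}(S_a(y)-S_a(x)).$$
Then $\zeta$ is antisymmetric, $\iota\le1-\zeta\le2\iota$, and
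$$\begin{aligned}\zeta(x,y)&=\eta(s(x))\,\eta(-s(y))&&\text{if }s(x)<s(y),\\ \iota(x,y)&=1&&\text{if } s(x)\ge s(y),\text{ or } s(x)\ge3\delta,\text{ or }s(y)\le-3\delta.\end{aligned}\tag{4}$$
In particular $\zeta(x,y)=1$ for $x\in A$ and $y\notin A$. With integration over $\Omega$, define
$$I_r(u)=r^{-d-1}\iint_{|x-y|<r}\iota(x,y)\,u(x)(1-u(y)),\qquad V(u)=\int|u-\chi|\,|s|,$$
$$\mathcal E(u)=I_\ell(u)+V(u)+\ell .$$
Since $\|u-\chi\|_1\le Cr+V(u)/r$ for all $r>0$, we have $\|u-\chi\|_1^2\lesssim V(u)$.

**Lemma 3.** *There is $r_0>0$ such that $I_r\lesssim I_{r'}$ for $0<r'\le r\le r_0$. For each fixed $c>0$,*
$$\ell^{-d-1}\iint e^{-c|x-y|/\ell}\,\iota(x,y)\,u(x)(1-u(y))\lesssim I_\ell(u)+\ell.\tag{5}$$
*Without the factor $\iota$, the left side is $\lesssim P_\ell(u)+\ell$.*

*Proof.* Cover $\overline\Omega$ by finitely many bi-Lipschitz charts with convex images, in which every $S_a$ is a nondecreasing function of the last coordinate. Use normal coordinates in $\{|s|<4\delta\}$, and small balls intersected with $\overline\Omega$ in $\{|s|>3\delta\}$. Let $r_0$ be a Lebesgue number of this cover.

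In a chart, divide the segment from $x$ to $y$ into $N\asymp r/r'$ equal parts $[x_k,x_{k+1}]$, with $N$ so large that consecutive points are within distance $r'$. If $S_a(x)\ge S_a(y)$, then $S_a(x_k)\ge S_a(x_{k+1})$ for every $k$. Since $0\le u\le1$,
$$u(x)(1-u(y))\le\sum_k u(x_k)(1-u(x_{k+1})).$$
The map $(x,y)\mapsto(x_k,x_{k+1})$ has Jacobian $N^{-d}$. Integrating and averaging in $a$ gives $I_r\lesssim I_{r'}$.

For (5), sum over dyadic shells. Pairs with $|x-y|>r_0/2$ contribute $O(\ell)$. The same proof works with $\iota\equiv1$. ∎

**Lemma 4.** *For a sufficiently large fixed $C_0$, the functional*
$$\mathcal L_t(u)=\mathcal R_t(u)+C_0\big(W^2(\rho,\chi_t)+\ell\big),\qquad\rho=u\circ X_t^{-1},$$
*satisfies*
$$\mathcal E(u)+W^2(\rho,\chi_t)\lesssim\mathcal L_t(u).\tag{6}$$
*Moreover,*
$$|\mathcal R_{t'}(u)-\mathcal R_t(u)|\lesssim|t'-t|\,\mathcal E(u),\qquad P_\ell(\rho)\lesssim1+\mathcal E(u).\tag{7}$$

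*Proof. Step 1: calibration.* Set
$$J_t(u)=\iint K_\ell(X_tx-X_ty)(1-\zeta(x,y))\,u(x)(1-u(y)),\qquad H_t(x)=\int K_\ell(X_tx-X_ty)\,\zeta(x,y)\,dy .$$
Antisymmetry gives $P_\ell(\rho)=J_t(u)+\int H_tu$, and $J_t(\chi)=0$ by (4). Hence
$$\mathcal R_t(u)=J_t(u)+\int\theta_t\,(u-\chi),\qquad\theta_t=H_t+(\Phi-q_1+q_2)\circ X_t .$$
The kernel and its time derivative are $O(\ell^{-d-1}e^{-|x-y|/\ell})$. The kernel is $\gtrsim\ell^{-d-1}$ for $|x-y|<\ell$. By (5),
$$I_\ell\lesssim J_t,\qquad J_t+|\partial_tJ_t|\lesssim I_\ell+\ell .$$

We claim that
$$|\theta_t|+|\partial_t\theta_t|\lesssim|s|+\ell.\tag{8}$$
If $|s(x)|\ge4\delta$, then $\zeta(x,y)=0$ for $|x-y|<\delta$, and (8) is clear.

Otherwise, insert a smooth cutoff confining $y$ to a normal chart around $x$. This changes $H_t$ and $\partial_tH_t$ by exponentially small amounts. Substitute $y=x+\ell h$ in the chart, so that $\ell H_t(x)$ becomes an integral over $h\in\mathbb R^d$. By (4), for $h_d\neq0$ the integrand is smooth in $(t,x,\ell)$ up to $\ell=0$, with all derivatives decaying rapidly in $h$. At $\ell=0$ it is odd in $h$. Taylor's formula therefore gives a smooth $H^0$ with
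$$H_t=H^0_t+O(\ell),\qquad\partial_tH_t=\partial_tH_t^0+O(\ell).$$

For $x\in\Gamma$ we have $\zeta(x,y)=1-2\chi(y)$ for a.e. $y$. Write $\partial A_t$ near $X_tx$ as the graph of $-\frac12\sum\kappa_jy_j^2+O(|y|^3)$. This gives $H^0_t(x)=\sum\kappa_j=\kappa$. By (2), the smooth function $H_t^0+(\Phi-q_1+q_2)\circ X_t$ vanishes on $[0,T]\times\Gamma$, and so does its time derivative. This proves (8).

Now (7) follows, together with
$$\mathcal R_t\ge cI_\ell-C(V+\ell).\tag{9}$$

*Step 2: interpolation.* Let $k$ be smooth and even, with $1_{B_{1/2}}\le k\le1_{B_1}$. For small $L\ge\ell$, put $k_L=L^{-d-1}k(\cdot/L)$ and $f=u-\chi$. Expanding around $\chi$ and using (4) and antisymmetry,
$$\iint k_L(x-y)(1-\zeta(x,y))\,u(x)(1-u(y))=\int\mu|f|-\iint k_L(x-y)f(x)f(y),$$
where
$$\mu(x)=\begin{cases}\int_{\Omega\setminus A}k_L(x-y)(1-\zeta(x,y))\,dy,&x\notin A,\\ \int_Ak_L(x-y)(1-\zeta(y,x))\,dy,&x\in A.\end{cases}$$
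If $|s(x)|<3\delta$, restrict the integral to those $y\in B_{L/2}(x)$ with $s(y)$ between $0$ and $s(x)$. Otherwise use all of $B_{L/2}(x)\cap\Omega$. By (4),
$$\mu\gtrsim L^{-2}\min(|s|,L)\gtrsim|s|/L .$$

The left side of the expansion is at most $2I_L\lesssim I_\ell$. Applying Kantorovich–Rubinstein duality twice bounds the last double integral by $C_LW^2(u,\chi)$. Thus
$$V\le CL\,I_\ell+C_LW^2(u,\chi),$$
with $C$ independent of $L$. Fix $L$ small, combine this with (9), and use $W(u,\chi)\asymp W(\rho,\chi_t)$. This gives (6). ∎

## 3. Proof of the theorems from a competitor estimate

Fix $t$. Let $z$ be the field $(DX_t)^{-1}\big((v_1-B)\circ X_t\big)$, multiplied by a fixed smooth cutoff that equals $1$ on $\overline A$ and is supported in $\{s<\delta\}$. Its derivatives are bounded uniformly in $t$, and
$$\operatorname{div}z=0\ \text{ in }A,\qquad z\cdot\nabla s=0\ \text{ on }\Gamma .$$
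Let $Z_r$ be the flow of this autonomous field.

**Proposition 5.** *Let $\mathcal E(u)$ be sufficiently small. Assume one of the following:*

* *(a) $\ell^2\le\Lambda\tau$. Set $\mathcal E'=\mathcal E(u)$.*
* *(b) $d=2$ and $\tau\le\ell^2$. Set $\mathcal E'=\mathcal E(u)+\ell|\log\ell|$.*

*Then there is a density $u'$ with*
$$\mathcal R_t(u')\le\mathcal R_t(u)+C\tau\mathcal E',\qquad W^2(u',Z_{\tau\#}u)+W^2(1-u',1-u)\lesssim\tau^2\mathcal E'.$$
*It is the image of $u$ under a volume-preserving diffeomorphism of $\Omega$ that moves points by $O(\tau)$. In case (a), $u'=u$.*

The proof occupies Sections 4–6.

**Proof of Theorem 1.** In each case of the theorem, one of the two cases of Proposition 5 applies.

For small $\tau$, the function $y\mapsto\frac{b_i}{2\tau}|x-y|^2+q_i(t_{n+1},y)$ has Hessian comparable to $\tau^{-1}\mathrm{Id}$. Its minimizer $T_i(x)$ satisfies $T_i=x+\tau v_i(t_{n+1},T_i)$. Hence
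$$T_i(x)=x+\tau v_i(t_n,x)+O(\tau^2),\qquad\operatorname{Lip}T_i\le1+C\tau .$$
Subtracting the minimum value gives a cost $c_i(x,y)\asymp|y-T_i(x)|^2/\tau$. It has the same optimal plans as the quadratic cost.

Let $D(\rho)$ be the sum over $i$ of the optimal $c_i$-costs from $\rho_i^n$ to $\rho_i$. Then
$$D(\rho)\asymp\tau^{-1}\sum_iW^2(T_{i\#}\rho_i^n,\rho_i).$$
Up to a constant, the functional in (1) equals
$$\mathcal R_{t_{n+1}}(\rho\circ X_{t_{n+1}})+D(\rho).\tag{10}$$

Write $u^n=\rho^n\circ X_{t_n}$, $\mathcal R^n=\mathcal R_{t_n}(u^n)$, $\mathcal L^n=\mathcal L_{t_n}(u^n)$, $D^n=D(\rho^{n+1})$ and $W_n=W(\rho^n,\chi_{t_n})$. Suppose $\mathcal L^n$ is small. Apply Proposition 5 to $u^n$ at time $t_n$, and take the competitor $\hat\rho=u'\circ X_{t_{n+1}}^{-1}$.

By the definitions of $B$ and $z$,
$$|X_{t_{n+1}}\circ Z_\tau-T_1\circ X_{t_n}|\lesssim\tau s_++\tau^2,\qquad|X_{t_{n+1}}-T_2\circ X_{t_n}|\lesssim\tau s_-+\tau^2 .$$
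Also $\int s_+^2u^n+\int s_-^2(1-u^n)\lesssim V(u^n)$. The triangle inequality for $W$ gives
$$D(\hat\rho)\lesssim\tau(\mathcal L^n+\beta).$$
Next, $\mathcal E(u')\lesssim\mathcal L_{t_n}(u')\lesssim\mathcal L^n+\beta$. So (7) and minimality in (10) yield
$$\mathcal R^{n+1}+D^n\le\mathcal R^n+C\tau(\mathcal L^n+\beta).\tag{11}$$

The flow of $v_1$ pushes $\chi_{t_n}$ to $\chi_{t_{n+1}}$ and differs from $T_1$ by $O(\tau^2)$. Therefore
$$W_{n+1}\le(1+C\tau)W_n+C(\tau D^n)^{1/2}+C\tau^2 .$$
For every $M\ge1$, Young's inequality gives
$$W_{n+1}^2\le(1+C_M\tau)W_n^2+C(\tau+M^{-1})D^n+C_M\tau^3 .$$
Choose $M$ large and $\tau$ small, so that $C_0C(\tau+M^{-1})\le\frac12$. Multiply by $C_0$ and add (11):
$$\mathcal L^{n+1}+\tfrac12D^n\le(1+C\tau)\mathcal L^n+C\tau\beta .$$
Since $\mathcal L^0\lesssim\beta$, induction gives
$$\max_n\mathcal L^n+\sum_nD^n\lesssim\beta .$$
The smallness needed at each step is preserved when $\beta\le c$.

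The bound on $\sum D^n$ gives the velocity estimate in (3). By (6) we obtain the $L^1$ and $W$ estimates, as well as $|\mathcal R^n|\lesssim\beta$. Finally,
$$|P_\ell(\rho^n)-P_\ell(\chi_{t_n})|\lesssim|\mathcal R^n|+\|\rho^n-\chi_{t_n}\|_1,$$
and $P_\ell(\chi_t)=P_0(\chi_t)+O(\ell)$ for the smooth sets $A_t$. This proves (3) for $\ell>0$.

Now let $\ell=0$. The argument used only (6), the first inequality of (7), and Proposition 5(a). In (6) it suffices to keep $V+W^2$ on the left. In the other two statements, $\mathcal E$ may be replaced by $\mathcal L_t$. In this form all three pass to the limit $\ell\to0$ for each fixed set of finite perimeter, because $P_\ell\to P_0$. The same induction then applies. ∎

**Proof of Theorem 2.** Linearization adds $Q(\rho-\rho^n)$ to (10), where
$$Q(f)=\iint K_\ell(x-y)f(x)f(y)=\sqrt{2\pi}\,\ell^{-1}\|G_{\ell/\sqrt2}*f\|_2^2\ge0 .$$
Since $\beta\le c$, we have $\tau\le\ell^2$. The competitor above is $\hat\rho=\Theta_\#\rho^n$, where $\Theta$ preserves $\Omega$ and volume, and $|\Theta-\mathrm{id}|\lesssim\tau$. With $g=G_{\ell/\sqrt2}$,
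$$g*(\hat\rho-\rho^n)(p)=\int_\Omega\big(g(p-\Theta x)-g(p-x)\big)\rho^n(x)\,dx .$$
The integral is unchanged if $\rho^n$ is replaced by $\rho^n-1$. The bracket is $O(\tau\ell^{-3}e^{-2|x-p|/\ell})$. Multiply the two representations and integrate in $p$. By Lemma 3 and (7),
$$Q(\hat\rho-\rho^n)\lesssim\tau^2\ell^{-5}\iint e^{-|x-y|/\ell}\rho^n(x)(1-\rho^n(y))\lesssim\tau^2/\varepsilon .$$
So (11) holds with the stated $\beta$, and the rest of the proof is unchanged. ∎

## 4. An approximating set

From now on, write $\mathcal E=\mathcal E(u)\le1$. By (7), $P_\ell(u)\lesssim1$.

Fix $\alpha\in(0,\frac1{16}]$ so small that each cone $\{y:y\cdot e\ge|y|/2\}$, $|e|=1$, has $\varphi$-mass at least $4\alpha$. Put $w=\varphi_\ell*u$.

**Lemma 6.** *There are $w_0\in(1-2\alpha,1-\alpha)$ and $s_0\in(\delta,2\delta)$ such that $E=\{w>w_0,\ s<s_0\}$ has finite perimeter and, with $\nu$ its outer normal,*
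$$\int_{\partial^*E}(1-\xi\cdot\nu)+\|u-1_E\|_1+V(1_E)\lesssim\mathcal E,\qquad\int_E(1-u)\lesssim\ell\mathcal E .$$

*Proof.* We work in $\{s<2\delta\}$. The band $\mathcal S=\{1-2\alpha<w<1-\alpha\}$ has measure $\lesssim\int w(1-w)\lesssim\ell P_\ell(u)\lesssim\ell$. Put
$$j(x)=\ell^{-2d}\iint_{B_\ell(x)^2}\iota(y,y')\,u(y)(1-u(y')).$$
Lemma 3 gives $\int j\lesssim\ell\mathcal E$. We claim that
$$\ell\,(|\nabla w|+\xi\cdot\nabla w)\lesssim j+\ell^2\quad\text{on }\mathcal S.\tag{12}$$

Since $\ell|\nabla w|\lesssim1$, we may assume that $j(x)$ is small. If $s(x)<-4\delta$, then (4) gives $j(x)\gtrsim w(1-w)\gtrsim1$. So we may assume $s(x)\ge-4\delta$.

Choose $b$ with $|B_\ell(x)\cap\{s<b\}|=\int_{B_\ell(x)}u$. In this ball, the mass of $u$ on $\{s>b\}$ equals the mass of $1-u$ on $\{s<b\}$. By (4), their product is at most $\ell^{2d}j(x)$. Linearizing $s$, we see that $u$ is within $C\ell^d(\sqrt j+\ell)$ in $L^1(B_\ell(x))$ of the indicator of a half-space with outer normal $\xi(x)$.

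The mollification of that indicator takes a value in $[1-3\alpha,1-\alpha/2]$ at $x$. Its gradient there is therefore $-\lambda\xi(x)/\ell$ with $\lambda\gtrsim1$. Thus
$$\ell\nabla w(x)=-\lambda\xi(x)+O(\sqrt j+\ell).$$
The function $v\mapsto|v|+\xi(x)\cdot v$ vanishes to second order at $-\lambda\xi(x)$. This proves (12).

Integrate (12) over $\mathcal S$. The coarea formula gives a regular value $w_0$ whose level set has finite area and satisfies $\int_{\{w=w_0\}}(1-\xi\cdot\nu)\lesssim\mathcal E$.

By (4), the set $\{x:\iota(x,y)=1\}$ has $\varphi_\ell(y-\cdot)$-mass at least $\frac14$. If $w(y)>w_0$, it follows that $\int\varphi_\ell(y-x)\iota(x,y)u(x)\,dx\ge\frac18$. This gives the first of the estimates
$$\int_{\{w>w_0\}}(1-u)\lesssim\ell I_\ell,\qquad\int_{\{w\le w_0\}}u\le\alpha^{-1}\int u(1-w)\lesssim\ell .$$
Also $\int_{\{s>\delta\}}u\lesssim V(u)$. Hence $|\{w>w_0,\ \delta<s<2\delta\}|\lesssim\mathcal E$. We can therefore choose $s_0$ such that $\{w>w_0,\ s=s_0\}$ has area $\lesssim\mathcal E$. All the assertions follow. ∎

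## 5. Proof of Proposition 5(a)

The set $E$ need not satisfy a uniform trace or Poincaré inequality. The following lemma replaces both.

**Lemma 7.** *For every Lipschitz $f$ there is a function $\gamma$ on $E$ with $0\le\gamma\lesssim1$, $\int_E\gamma^2\lesssim\mathcal E$, and*
$$\Big|\int_Ez\cdot\nabla f\Big|\le\int_E\gamma\,|\nabla f| .$$

*Proof.* The $2\delta$-neighborhoods of the components of $A$ have disjoint closures and cover $E$. Treating them separately, we may assume that $A$ is connected.

We have $\int_A\operatorname{div}(s^2\xi)=0$ and $|\operatorname{div}(s^2\xi)|\lesssim|s|$. Hence
$$\int_{\partial^*E}s^2=\int_{\partial^*E}s^2(1-\xi\cdot\nu)+\int(1_E-\chi)\operatorname{div}(s^2\xi)\lesssim\mathcal E.\tag{13}$$
Moreover $|z\cdot\xi|\lesssim|s|$, $|\nu-\xi|^2\le2(1-\xi\cdot\nu)$ and $|\operatorname{div}z|\lesssim s_+$. Therefore
$$\int_{\partial^*E}|z\cdot\nu|^2+\int_E|\operatorname{div}z|^2\lesssim\mathcal E.\tag{14}$$

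For a level $\lambda$, let $U$ be the one of the sets $E\cap\{f\ge\lambda\}$ and $E\cap\{f\le\lambda\}$ with smaller volume. Put
$$m(\lambda)=|U|,\qquad p(\lambda)=\mathcal H^{d-1}(E\cap\{f=\lambda\}),\qquad\phi(\lambda)=\int_{E\cap\{f=\lambda\}}z\cdot\frac{\nabla f}{|\nabla f|}.$$
For a.e. $\lambda$, the boundary $\partial^*U$ consists of the level surface, of area $p$, and a part of $\partial^*E$, whose area we call $o$. Apply the Gauss–Green theorem on $U$, first to $\xi$ and then to $z$. With Lemma 6 and (14), this gives
$$o\lesssim p+m+\mathcal E,\qquad|\phi|\lesssim\mathcal E^{1/2}(o+m)^{1/2}.\tag{15}$$

We claim that
$$m^{1-1/d}\lesssim p+\mathcal E.\tag{16}$$
For $m$ below a fixed small $m_0$, this follows from the isoperimetric inequality $m^{1-1/d}\lesssim p+o$ and (15).

For $m\ge m_0$, it suffices to bound $p+\mathcal E$ from below. Suppose $p+\mathcal E\to0$ along a sequence of such configurations. Then $E\to A$ in measure, and the sets $U$ have bounded perimeter by (15). A subsequence converges to some $U_\infty\subset A$ with $m_0\le|U_\infty|\le|A|/2$. By (13) and lower semicontinuity, $U_\infty$ has zero perimeter in the connected open set $A$. This is impossible, so (16) holds.

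By (15) and (16), $|\phi|^2\lesssim\mathcal E(p+\mathcal E)$. If $m^{1-1/d}$ exceeds a large multiple of $\mathcal E$, then $p\gtrsim m^{1-1/d}\gtrsim\mathcal E$, and so $|\phi|^2\lesssim p^2\mathcal E\,m^{1/d-1}$. In every case $|\phi|\lesssim p$. Thus
$$|\phi|\le\bar\gamma(m)\,p,\qquad\bar\gamma(m)=C\min\{1,\mathcal E\,m^{1/d-1}\}^{1/2}.$$

Set $\gamma(x)=\bar\gamma(m(f(x)))$. The coarea formula gives the asserted inequality. By the definition of $m$, we have $|\{x\in E:m(f(x))\le r\}|\le2r$. Since $\bar\gamma$ is nonincreasing,
$$\int_E\gamma^2\le2\int_0^{|E|}\bar\gamma(r)^2\,dr\lesssim\mathcal E.\qquad∎$$

We now transfer this estimate from $E$ to $u$. Let $f$ be Lipschitz, with either $D^2f\ge-C\,\mathrm{Id}$ or $D^2f\le C\,\mathrm{Id}$. Put $N_f^2=\int u|\nabla f|^2$. We claim that
$$\Big|\int u\,z\cdot\nabla f\Big|\lesssim\mathcal E^{1/2}N_f+\ell^2\mathcal E.\tag{17}$$

By symmetry assume $D^2f\ge-C\,\mathrm{Id}$, so that $(\nabla f(y)-\nabla f(x))\cdot(y-x)\ge-C|y-x|^2$. For $y\in B_\ell(x)$ with $y-x$ in the cone of half-angle $\pi/3$ around $\nabla f(x)$, this gives
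$$|\nabla f(y)|\ge\tfrac12|\nabla f(x)|-C\ell .$$
If $x\in E$, the cone has mass at least $2\alpha$ for the measure $\varphi_\ell(x-y)u(y)\,dy$. Hence, a.e. on $E$,
$$|\nabla f|\lesssim g+\ell,\qquad g=\varphi_\ell*(u|\nabla f|),\qquad\|g\|_2\le N_f .$$
Consequently $|\nabla f|\lesssim u|\nabla f|+g+\ell(1-u)$ on $E$. Lemmas 6 and 7 now give
$$\Big|\int u\,z\cdot\nabla f\Big|\lesssim\int_E(\gamma+1-u)|\nabla f|+\int_{\Omega\setminus E}u|\nabla f|\lesssim\mathcal E^{1/2}N_f+\ell\int_E(1-u).$$
This proves (17).

To finish, let $\psi$ be a Brenier potential from $u$ to $Z_{\tau\#}u$. We take it convex on $\mathbb R^d$, with $\psi(0)=0$ and $\operatorname{Lip}\psi\le\sup_\Omega|y|$. Put $f_0=\max(\psi-|x|^2/2,-C)$, with $C$ so large that the truncation is inactive on $\Omega$. For $0<r\le1$, set
$$f_r(y)=\inf_x\Big\{f_0(x)+\frac{|x-y|^2}{2r}\Big\}.$$
Kantorovich duality gives
$$\tfrac12W^2(u,Z_{\tau\#}u)\le\int(f_1\circ Z_\tau-f_0)\,u .$$

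The Hopf–Lax functions $f_r$ are uniformly Lipschitz and solve $\partial_rf_r+\frac12|\nabla f_r|^2=0$ a.e. They also satisfy
$$-\frac{\mathrm{Id}}{1-r}\le D^2f_r\le\frac{\mathrm{Id}}r .$$
The lower bound holds because $f_0(x)+\frac{|x-y|^2}{2r}+\frac{|y|^2}{2(1-r)}$ is jointly convex in $(x,y)$.

Thus each $\tilde f_r=f_r\circ Z_{r\tau}$ has a uniform one-sided Hessian bound: from below if $r\le\frac12$, and from above if $r\ge\frac12$. Also $(z\cdot\nabla f_r)\circ Z_{r\tau}=z\cdot\nabla\tilde f_r$. By (17) and Young's inequality,
$$\tfrac12W^2(u,Z_{\tau\#}u)\le\int_0^1\Big(-cN_{\tilde f_r}^2+\tau\int u\,z\cdot\nabla\tilde f_r\Big)dr\lesssim(\tau^2+\tau\ell^2)\,\mathcal E .$$
Since $\ell^2\le\Lambda\tau$, Proposition 5(a) follows with $u'=u$. ∎

## 6. Proof of Proposition 5(b)

Let $d=2$. We now move the first phase by a flow that approximates the shear and barely changes the heat content.

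Extend $\rho=u\circ X_t^{-1}$ by zero, and put $\omega=1-\rho$ on $\mathbb R^2$. For a large fixed $N$, define
$$M_f(p)=\ell^{-2}\int e^{-N|x-p|/\ell}f(x)\,dx,\qquad\Xi=\ell^{-1}\min(M_\omega^2,M_\rho)\circ X_t .$$
The weight $\Xi$ will bound the stress exerted by the heat content. The essential point is that it is quadratic in $M_\omega$.

### 6.1 A stream function

**Lemma 8.** *There are a set $U\subset\{s<\delta\}$ and a function $\psi$ with $\nabla\psi\in BV(\mathbb R^2)$ and $|\nabla\psi|\lesssim1_U$, such that*
$$\|u-1_U\|_1+\|\nabla^\perp\psi-uz\|_2^2+\int_U\Xi+\int\Xi\,d|D^2\psi|\lesssim\mathcal E'.$$

*Proof.* Around each component of $\Gamma$, use coordinates $(y,r)\in\mathbb T\times(-6\delta,6\delta)$, where $y$ is arclength and $r=-s$. The construction is the same in each of these collars.

*Step 1: a height function.* Let $E_y$ be the slice of $E$ above $y$, and put $\bar h(y)=6\delta-|E_y|$. Since $\bar h^2\lesssim\int|1_{E_y}-1_{r>0}|\,|r|\,dr$, we have $\int\bar h^2\lesssim\mathcal E$.

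For $I\subset\mathbb T$, let $\mu_0(I)$ be the integral of $1-\nu\cdot\nabla s$ over the part of $\partial^*E$ in the collar above $I$. Then $\mu_0(\mathbb T)\lesssim\mathcal E$.

Almost every slice is a finite union of intervals. Let $n_+$ and $n_-$ count their lower and upper endpoints in $(-6\delta,6\delta)$. Upper endpoints have $\nu\cdot\nabla s<0$, so $\int_In_-\lesssim\mu_0(I)$. Also $n_+\le n_-+1$.

By the area formula, the part of $\partial^*E$ above $I$ with $\nu\cdot\nabla s\ge\frac12$ has length $\lesssim\int_In_+\lesssim|I|+\mu_0(I)$. The remaining part has length $\lesssim\mu_0(I)$. The variation $|D\bar h|(I)$ is controlled by the integral of $|\nu-\nabla s|$ over these two parts. By Cauchy–Schwarz,
$$|D\bar h|(I)\lesssim\big(\mu_0(I)\,(|I|+\mu_0(I))\big)^{1/2}.\tag{18}$$

Call $y$ *good* if $n_-(y)=0$ and $|\bar h(y)|<\delta$, and *bad* otherwise. The bad set has measure $\lesssim\mathcal E$. For good $y$ we have $E_y=(\bar h(y),6\delta)$, and $w=w_0\ge\frac12$ at the point $(y,\bar h(y))$.

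*Step 2: a differential inequality.* Define $\tilde\omega$ on $\mathbb T\times\mathbb R$ to be $1-u$ in the collar, $1$ below it, and $0$ above it. Regard it as periodic in $y$. Set
$$m=k*\tilde\omega,\qquad k(y,r)=(2\ell)^{-2}e^{-(|y|+|r|)/\ell}.$$
Then $\ell|\nabla m|\lesssim m(1-m)$.

If $N$ is large, then on $\{|r|\le5\delta\}$ we have $M_\omega\circ X_t\lesssim m$ and $M_\rho\circ X_t\lesssim1-m$, up to exponentially small errors. Thus
$$\Xi\lesssim\ell^{-1}m^2(1-m)+\ell^2\quad\text{for }|r|\le5\delta.\tag{19}$$
Since $M_\omega+M_\rho$ is constant, we also have $\Xi\lesssim\ell^{-1}(M_\omega M_\rho)\circ X_t$. By (4) and (5),
$$\int_{\{s\le-5\delta\}}\Xi\lesssim\mathcal E.\tag{20}$$

Let $m_+(p)$ and $m_-(p)$ be the normalized $k$-averages of $\tilde\omega$ over the half-planes above and below $p$. Then $m=\frac12(m_++m_-)$ and $\ell\partial_rm=\frac12(m_+-m_-)$. With $i=m_+(1-m_-)$, direct expansion gives
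$$i-m(1-m)-\ell\partial_rm=\tfrac14(m_+-m_-)^2\ge0.\tag{21}$$
The quantity $i$ involves only pairs in the collar with $1-u$ evaluated above $u$. These pairs have $\iota=1$. By (5), the function $e_0(y)=\ell^{-1}\int_{\mathbb R}i\,dr$ satisfies $\int e_0\lesssim\mathcal E$.

For good $y$, Step 1 gives $1-m(y,\bar h(y))\ge2c_1$, with a fixed $c_1\in(0,1)$. Put
$$\ell'=c_1^{-1}\ell|\log\ell|,\qquad e=e_0+1_{\rm bad}+\ell' .$$
Then $\int e\lesssim\mathcal E'$. We claim that for a.e. $y$,
$$\sup_{r\ge\bar h+\ell'}m+\ell^{-1}\int_{\bar h+\ell'}^\infty m(1-m)\,dr\lesssim e(y).\tag{22}$$

By integrating (21), it suffices to show $m(y,\bar h+\ell')\lesssim e(y)$. This is trivial if $y$ is bad or $e_0(y)>c_1$. Otherwise (21) first gives $1-m\ge c_1$ for $r\ge\bar h$, and then $\ell\partial_rm\le i-c_1m$ there. Hence
$$m(y,\bar h+\ell')\le \exp(-c_1\ell'/\ell)+e_0=\ell+e_0,$$
which proves (22).

*Step 3: a partition.* Put $\mu=\mu_0+e\,dy$. Its total mass is $\lesssim\mathcal E'$, which is small. Consider the maximal half-open dyadic arcs $J\subset\mathbb T$ with $\mu(J)>|J|^2$. Since $e\ge\ell'$, they form a finite partition of $\mathbb T$. By maximality,
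$$|J|\ge\ell'/2,\qquad|J|^2<\mu(J)\le4|J|^2 .$$

The function $R(y)=\max_J(2|J|-\operatorname{dist}(y,J))_+$ is $1$-Lipschitz. It satisfies $\ell'\le R\lesssim\sqrt{\mathcal E'}$ and $\int R\lesssim\sum|J|^2\lesssim\mathcal E'$.

Partition $\mathbb T$ into consecutive arcs $\Delta_j$ with $\int_{\Delta_j}dy/R\in[1,2]$, and put $\lambda_j=|\Delta_j|$. On $\Delta_j$ the function $\log R$ oscillates by at most $2$, so $R\asymp\lambda_j$ there. Every $J$ meeting $\Delta_j$ therefore has $|J|\lesssim\lambda_j$, and these arcs have total length $\lesssim\lambda_j$. Consequently
$$\lambda_j\ge\ell',\qquad\lambda_j\asymp\lambda_{j+1},\qquad\mu(\Delta_j)\lesssim\lambda_j^2,\qquad\sum_j\lambda_j^2\lesssim\mathcal E'.\tag{23}$$

Choose $y_j$ in the middle third of $\Delta_j$, outside the exceptional null sets, with $e(y_j)\lesssim\lambda_j$. Let $h$ be the piecewise affine interpolant of $\bar h$ at these nodes. By (18) and (23), a.e. on $[y_j,y_{j+1}]$,
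$$|h-\bar h|\lesssim\lambda_j^{3/2},\qquad|h'|\lesssim\lambda_j^{1/2}.$$
Thus $\int(h^2+h'^2)\lesssim\mathcal E'$. In particular $\|h\|_\infty$ is small.

*Step 4: good segments.* For numbers $a_j\in[2,3]$, let $g$ be piecewise affine with $g(y_j)=a_j\lambda_j$. Then $|g'|\lesssim1$ and $\int g\lesssim\mathcal E'$. Since $g\ge2\ell'$ and the $\lambda_j$ are small, we have $|h-\bar h|\le g/2$ and $h+g\ge\bar h+\ell'$.

Let $\Sigma_j$ be the union of three segments: the graphs of $h+g$ and $h+2g$ over $[y_j,y_{j+1}]$, and the vertical segment $\{y_j\}\times[(h+g)(y_j),2\delta]$. We claim that the $a_j$ can be chosen so that
$$\ell^{-1}\int_{\Sigma_j}m(1-m)\,d\mathcal H^1\lesssim\lambda_j\quad\text{for all }j.\tag{24}$$

For the vertical segment, this is (22). Now let $a_j,a_{j+1}$ be independent and uniform. For $y\in[y_j,y_{j+1}]$, the random variable $g(y)$ has density $\lesssim1/\lambda_j$. By (22) and (23), the expected contribution of the two graphs is
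$$\lesssim\lambda_j^{-1}\int_{y_j}^{y_{j+1}}e\lesssim\lambda_j .$$
So, with a large enough constant, (24) holds for the index $j$ outside a set $\mathcal B_j\subset[2,3]^2$ of measure at most $\frac1{100}$.

For each $j$, discard the values of $a_j$ whose section in $\mathcal B_{j-1}$ or $\mathcal B_j$ has measure greater than $\frac1{10}$. This discards measure at most $\frac15$. Then choose the $a_j$ successively among the remaining values. At most two neighbors have already been chosen, and they exclude a further set of measure at most $\frac15$. So a choice always exists, and (24) holds.

Each of the two graphs starts on the vertical segment, where $m\lesssim\lambda_j$ by (22). Since $\ell|\nabla m|\lesssim m(1-m)$, (24) gives $m\lesssim\lambda_j$ on all of $\Sigma_j$. There are $O(1/\ell)$ indices $j$. By (19), (23) and (24),
$$\sum_j\int_{\Sigma_j}\Xi\,d\mathcal H^1\lesssim\sum_j\lambda_j^2+\ell\lesssim\mathcal E'.\tag{25}$$

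*Step 5: definition of $\psi$.* Let $U$ consist of $\{s\le-6\delta\}$ and the regions $\{r>h+g\}$ in the collars. Steps 1 and 4 give $|U\triangle E|\lesssim\mathcal E'$, so $\|u-1_U\|_1\lesssim\mathcal E'$. By (19), (20) and (22), $\int_U\Xi\lesssim\mathcal E'$.

The field $\chi z$ is divergence-free on $\mathbb R^2$. Hence $\chi z=\nabla^\perp\psi_*$, with $\psi_*$ smooth on $\overline A$ and locally constant outside $A$.

Fix a smooth cutoff $\eta_0(r)$, equal to $1$ for $r\le\delta$ and to $0$ for $r\ge2\delta$. Set $\psi=\psi_*$ outside the collars. Inside them, set $\psi(y,r)=\psi_*(y,\hat r)$, where
$$\hat r=\begin{cases}0,&r\le h+g,\\2(r-h-g),&h+g\le r\le h+2g,\\ r-\eta_0(r)h,&r\ge h+2g.\end{cases}$$
The function $\hat r$ is continuous and piecewise smooth. Its first and second derivatives are bounded off $\bigcup\Sigma_j$. Hence $|\nabla\psi|\lesssim1_U$ and
$$|D^2\psi|\lesssim1_U\,dx+\sum_j\mathcal H^1|_{\Sigma_j}.$$
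With (25), this gives $\int\Xi\,d|D^2\psi|\lesssim\mathcal E'$.

Finally, $|\nabla^\perp\psi-z|\lesssim|h|+|h'|$ on $\{r>h+2g\}$. Therefore
$$\|\nabla^\perp\psi-1_Uz\|_2^2\lesssim\int(h^2+h'^2+g)\lesssim\mathcal E'.$$
Together with $\|u-1_U\|_1\lesssim\mathcal E'$, this proves the lemma. ∎

### 6.2 The competitor

Put
$$Y_0=\nabla^\perp(\psi\circ X_t^{-1}),\qquad Y=\varphi_\ell*Y_0,\qquad\tilde z=(DX_t\,z)\circ X_t^{-1}.$$
The field $Y$ is smooth, divergence-free, and supported at a fixed positive distance from $\partial\Omega$. It satisfies $|Y|+\ell|\nabla Y|\lesssim1$. Its flow $\Psi_\vartheta$ therefore obeys
$$\Psi_\tau=\mathrm{id}+\tau Y+O(\tau^2/\ell)=\mathrm{id}+\tau Y+O(\tau\ell).\tag{26}$$
Define $\rho'=\Psi_{\tau\#}\rho$ and $u'=\rho'\circ X_t$.

*Transport cost.* Since $P_\ell(\rho)\lesssim1$ and $|\rho(x)-\rho(y)|\le\rho(x)\omega(y)+\rho(y)\omega(x)$, we have
$$\|\varphi_\ell*\rho-\rho\|_1+\int\omega\,(\varphi_\ell*\rho)\lesssim\ell .$$
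Because $X_t$ preserves area, $Y_0=(DX_t\nabla^\perp\psi)\circ X_t^{-1}$. Lemma 8 then gives
$$\|Y-\rho\tilde z\|_2^2+\int\rho\,\omega+\int\omega|Y|\lesssim\mathcal E'.\tag{27}$$
Hence $\int\rho|Y-\tilde z|^2+\int\omega|Y|^2\lesssim\mathcal E'$. Together with (26) and $X_t\circ Z_\tau\circ X_t^{-1}=\mathrm{id}+\tau\tilde z+O(\tau^2)$, this proves the Wasserstein bound in Proposition 5.

*Energy.* Up to a constant,
$$\mathcal R_t(u)=\iint_{\mathbb R^2\times\mathbb R^2}K_\ell(x-y)\rho(x)\omega(y)+\int\big(\Phi-q_1+q_2-K_\ell*1_{\Omega^c}\big)\rho .$$
The potential in the last term is uniformly Lipschitz near $\operatorname{supp}Y$. Since $\rho'-\rho=\omega-\Psi_{\tau\#}\omega$, this term changes by at most $C\int\omega|\Psi_\tau-\mathrm{id}|$. By (26) and (27), that is $\lesssim\tau\mathcal E'$.

For the double integral, put $\omega_\vartheta=\omega\circ\Psi_\vartheta^{-1}$. We use $\nabla K_\ell(h)=-\ell^{-2}hK_\ell(h)$ and the identity $\int\nabla K_\ell(x-y)\cdot(Y(x)-Y(y))\,dx=0$, which follows from $\operatorname{div}Y=0$. The derivative of the double integral along the flow is then
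$$\iint\frac{K_\ell(x-y)}{\ell^2}(x-y)\cdot(Y(x)-Y(y))\,\omega_\vartheta(x)\omega_\vartheta(y)=\int\mathsf T_\vartheta:dDY_0,$$
where
$$\mathsf T_\vartheta(p)=\iint\mathsf k_p(x,y)\,\omega_\vartheta(x)\omega_\vartheta(y)\,dx\,dy,$$
$$\mathsf k_p(x,y)=K_\ell(x-y)\frac{(x-y)\otimes(x-y)}{\ell^2}\int_0^1\varphi_\ell\big(p-y-\lambda(x-y)\big)\,d\lambda .$$

On the support of $\mathsf k_p$ we have $|x-p|+|y-p|\le|x-y|+2\ell$. Gaussian decay gives
$$|\mathsf k_p(x,y)|\lesssim\ell^{-5}e^{-N(|x-p|+|y-p|)/\ell}.$$
For $0\le\vartheta\le\tau$, points move by $O(\ell)$, so $M_\omega$ and $M_\rho$ change only by bounded factors. Thus
$$|\mathsf T_\vartheta|\lesssim\ell^{-1}M_\omega^2 .$$
Moreover, $\iint\mathsf k_p=\sqrt{2\pi}\,\ell^{-1}\mathrm{Id}$, and $1-ab\le(1-a)+(1-b)$ on $[0,1]^2$. So we also have
$$|\mathsf T_\vartheta-\sqrt{2\pi}\,\ell^{-1}\mathrm{Id}|\lesssim\ell^{-1}M_\rho .$$

The measure $DY_0$ is trace-free, so at each point we may use the better of these two bounds. By Lemma 8,
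$$\Big|\int\mathsf T_\vartheta:dDY_0\Big|\lesssim\int\Xi\circ X_t^{-1}\,d|DY_0|\lesssim\int\Xi\,d|D^2\psi|+\int_U\Xi\lesssim\mathcal E'.$$
Integrating over $\vartheta\in[0,\tau]$ gives $\mathcal R_t(u')\le\mathcal R_t(u)+C\tau\mathcal E'$. This completes the proof of Proposition 5, and hence of Theorems 1 and 2. ∎

## References

1. M. Jacobs, I. Kim, A. R. Mészáros, *Weak solutions to the Muskat problem with surface tension via optimal transport*, Arch. Ration. Mech. Anal. 239 (2021), 389–430.
2. F. Otto, *Dynamics of labyrinthine pattern formation in magnetic fluids: a mean-field theory*, Arch. Ration. Mech. Anal. 141 (1998), 63–103.
3. A. Chambolle, T. Laux, *Mullins–Sekerka as the Wasserstein flow of the perimeter*, arXiv:1910.02508.
4. I. Kim, A. Mellet, Y. Wu, *Density-constrained chemotaxis and Hele-Shaw flow*, arXiv:2204.11917.
5. R. C. Wallace, *Weak Solutions to the Muskat Problem with Surface Tension via Optimal Transport*, dissertation, escholarship.org/uc/item/4mg1f966.
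6. J. Fischer, S. Hensel, T. Laux, T. M. Simon, *A weak-strong uniqueness principle for the Mullins–Sekerka equation*, arXiv:2404.02682.
7. J. Prüss, G. Simonett, *On the Muskat flow*, arXiv:1606.03683.
8. J. Fischer, S. Hensel, *Weak-strong uniqueness for the Navier–Stokes equation for two fluids with surface tension*, arXiv:1901.05433.
9. X. Cabré, *Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory*, arXiv:1905.10790.
10. V. Pagliari, *Halfspaces minimise nonlocal perimeter: a proof via calibrations*, arXiv:1905.00623.
11. S. Esedoḡlu, F. Otto, *Threshold dynamics for networks with arbitrary surface tensions*, Comm. Pure Appl. Math. 68 (2015).
12. G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
13. S. Conti, M. Focardi, F. Iurlano, *Which special functions of bounded deformation have bounded variation?*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018).
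14. J. Dávila, *On an open question about functions of bounded variation*, Calc. Var. Partial Differential Equations 15 (2002).
15. C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
16. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
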